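\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Gain}{Gain}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{A Short Proof of the Complexity of the Constrained Existence Problem
for Weak Subgame Perfect Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brihaye, Bruy\`ere, Goeminne and Raskin classified the complexity of deciding
whether a multiplayer graph game with $\omega$-regular Boolean objectives has a
weak subgame perfect equilibrium (weak SPE) with prescribed winners and losers.
Depending on the objectives, the problem is P-, NP- or PSPACE-complete. It is
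also fixed parameter tractable, and polynomial for a fixed number of players.
We give a short, self-contained proof of these results, including the
P-completeness for B\"uchi objectives that was established later. We start from
a known fixpoint iteration on sets of vertices and add two observations. The
iteration takes no more rounds than a single play can have distinct vertices,
which gives the PSPACE bound. Each objective splits into few Streett conditions,
which lets one graph routine give all the deterministic time bounds.
\end{abstract}

\section{Introduction}

In a \emph{multiplayer graph game}, several players move a token along the edges
of a finite graph, and each wants the resulting infinite path to satisfy an
objective of his own. Such games model systems whose components have different,
but not necessarily opposite, goals. A strategy profile is a \emph{subgame
perfect equilibrium} (SPE) if there is no history after which a player gains by
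changing his strategy. For a \emph{weak} SPE~\cite{BBMR15}, only changes at
finitely many histories are considered.

Weak SPEs always exist when the objectives are Boolean~\cite{BLPR17}, so the
algorithmic question is whether there is one with prescribed winners and losers.
The main theorem of Brihaye, Bruy\`ere, Goeminne and Raskin~\cite{BBGR18} gives
the complexity of this \emph{constrained existence problem} for the classical
$\omega$-regular objectives. It leaves a gap for B\"uchi objectives, a case now
known to be P-complete~\cite{Goe20}. The proof in~\cite{BBGR18} removes payoffs
one at a time from sets attached to the vertices and extracts families of
lassoes from the result. It then uses an alternating Turing machine for the
PSPACE bound, an algorithm for games with Boolean combinations of B\"uchi
objectives for fixed parameter tractability, and a further analysis for a fixed
number of players.

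\paragraph{Main contributions}
We prove the whole classification (Theorems~\ref{thm:classes}, \ref{thm:P}
and~\ref{thm:FPT}) without this machinery. The only results we import are the
hardness of the monotone circuit value problem, of SAT and of QBF. We work with
an increasing sequence of sets of vertices whose limit describes the outcomes of
weak SPEs. The simplification comes from three points.
\begin{itemize}
\item The number of rounds is at most the largest number of distinct vertices
on a play (Lemma~\ref{lem:depth}). For Reachability and Safety, this number is
polynomial even in the exponentially large game that records the visited sets.
Evaluating the definition recursively is therefore a PSPACE algorithm.
\item Each prefix-independent objective and its complement are covered by a
short list of Streett conditions (Lemma~\ref{lem:covers}). Counting these
conditions gives at once the Explicit Muller case, fixed parameter tractability,
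and the bound for a fixed number of players. For Rabin, Streett and Muller
objectives, the doubly exponential dependence on the parameters
in~\cite{BBGR18} becomes a product of one small factor per player.
\item A game with two sinks can evaluate a monotone formula
(Lemma~\ref{lem:sinks}). This one fact gives both P-hardness results and both
PSPACE-hardness results.
\end{itemize}

\paragraph{Related work}
The iteration and the characterization of outcomes (Theorem~\ref{thm:charac})
are not new, and we prove them for completeness. Brihaye and
Goeminne~\cite{BG20} use this iteration for Reachability objectives,
following~\cite{BBGRB20}; see also~\cite{Goe21}. They bound the number of rounds
exponentially and obtain an exponential time algorithm. The operator is also the
Boolean case of Brice's \emph{weak negotiation function}~\cite{Bri26}, which he
applies to mean-payoff games. These are the closest works to ours.

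Several other ideas are borrowed. Answering a deviation by switching to a fixed
play goes back to Abreu~\cite{Abr88} and underlies the witnesses
of~\cite{BBGR18}. Lemma~\ref{lem:exists} is in the spirit of Ummels's existence
proof for SPEs~\cite{Umm06}. Guessing a fixpoint, and certifying a play by a
path and a strongly connected set, are as in~\cite{BRB22}. The PSPACE algorithms
of~\cite{BBGR18,BBGRB20} also exploit the fact that the collection of visited
sets only grows. Lemma~\ref{lem:streett} and the use of disjunctions of Streett
conditions come from Emerson and Lei~\cite{EL87}, and Parity objectives are
already turned into Streett conditions in~\cite{BBGR18}. Our SAT reduction is
essentially that of Ummels~\cite{Umm08}, and our treatment of B\"uchi objectives
resembles his algorithm for Nash equilibria. Our QBF game is modelled on the one
in the full version of~\cite{BBGR18}.

\paragraph{Structure of the paper}
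Section~\ref{sec:prelim} defines the games and the problem.
Section~\ref{sec:charac} describes the outcomes of weak SPEs and bounds the
number of rounds. Section~\ref{sec:complexity} proves the classification, and
Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Multiplayer Boolean games}
A \emph{game} has a set $\Pi$ of $n$ players, a finite directed graph $(V,E)$ in
which every vertex has a successor, and an initial vertex $v_0$. Every vertex
has an \emph{owner} in $\Pi$, and $V_i$ is the set of vertices owned by $i$.
A \emph{play} is an infinite path, starting at any vertex. A \emph{history} is a
finite path from $v_0$. Each player $i$ has an \emph{objective}, which is a set
of plays. He \emph{wins} the plays $\rho$ in this set, written
$\Gain_i(\rho)=1$, and \emph{loses} the others, written $\Gain_i(\rho)=0$. The
\emph{payoff} of $\rho$ is $\Gain(\rho)=(\Gain_i(\rho))_{i\in\Pi}$. Payoffs are
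compared componentwise.

Let $\Inf(\rho)$ be the set of vertices that $\rho$ visits infinitely often.
A \emph{Streett condition} is a list of pairs $(A,B)$ of sets of vertices. A set
$S$ \emph{satisfies} it if, for each pair, $S$ meets $B$ whenever it meets $A$.
Streett conditions are closed under conjunction. For nonempty $S$, they can
express ``$S$ meets $F$'' by the pair $(V,F)$ and ``$S$ avoids $F$'' by the pair
$(F,\emptyset)$.

\begin{defi}[Classical objectives]
All players have objectives of the same type. Player $i$ wins $\rho$ when the
following holds.
\begin{itemize}
\item \emph{Reachability} (resp.\ \emph{Safety}): $\rho$ visits (resp.\ never
visits) a given set $F_i\subseteq V$.
\item \emph{B\"uchi} (resp.\ \emph{co-B\"uchi}): $\Inf(\rho)$ meets (resp.\
avoids) a given set $F_i\subseteq V$.
\item \emph{Parity}: $\max\Omega_i(\Inf(\rho))$ is even, for a given coloring
$\Omega_i\colon V\to\mathbb N$.
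\item \emph{Explicit Muller}: $\Inf(\rho)$ is in a given list $\mathcal F_i$ of
sets of vertices.
\item \emph{Muller}: $\Omega_i(\Inf(\rho))$ is in a given list $\mathcal F_i$ of
sets of colors, for a given coloring $\Omega_i$ that uses $d_i$ colors.
\item \emph{Streett} (resp.\ \emph{Rabin}): $\Inf(\rho)$ satisfies (resp.\
violates) a given Streett condition with $k_i$ pairs.
\end{itemize}
\end{defi}

Except for Reachability and Safety, the payoff depends only on $\Inf(\rho)$. In
particular it is \emph{prefix-independent}: a play and its suffixes have the
same payoff.

\paragraph{Solution concepts}
A \emph{strategy} $\sigma_i$ of player $i$ maps each history ending in $V_i$ to
a successor of its last vertex. For a \emph{profile}
$\sigma=(\sigma_i)_{i\in\Pi}$ and a history $h$, let $\sigma[h]$ be the play
that begins with $h$ and then follows $\sigma$. Its suffix starting at the last
vertex of $h$ is the \emph{subgame outcome} at $h$. The \emph{outcome} of
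$\sigma$ is $\sigma[v_0]$.

\begin{defi}[Weak SPE]
A profile $\sigma$ is a \emph{weak SPE} if
$\Gain_i(\sigma'[h])\le\Gain_i(\sigma[h])$ for every history $h$, every player
$i$, and every profile $\sigma'$ obtained by changing $\sigma_i$ at finitely
many histories.
\end{defi}

\begin{lemma}[One-shot deviations~\cite{BBMR15}]\label{lem:oneshot}
A profile $\sigma$ is a weak SPE if and only if, for every history $h$ ending in
a vertex $v\in V_i$ and every successor $u$ of $v$,
\begin{equation}\label{eq:oneshot}
\Gain_i(\sigma[hu])\le\Gain_i(\sigma[h]).
\end{equation}
\end{lemma}

\begin{proof}
For necessity, change $\sigma_i$ at $h$ only. For sufficiency, take $h$, $i$ and
$\sigma'$ as in the definition, and let $g$ run through the prefixes of
$\sigma'[h]$, starting with $h$. The value $\Gain_i(\sigma[g])$ never increases:
a move of $i$ is covered by~\eqref{eq:oneshot}, and any other move leaves
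$\sigma[g]$ unchanged. Once $g$ is long enough, $\sigma[g]=\sigma'[h]$.
\end{proof}

\paragraph{Constraint problem}
As in~\cite{BBGR18}, we shorten the name of the problem.

\begin{defi}[Constraint problem]
The input is a game and two vectors $x,y\in\{0,1\}^\Pi$. The question is whether
the outcome $\rho$ of some weak SPE satisfies $x\le\Gain(\rho)\le y$.
\end{defi}

Table~\ref{tab:classes} shows the complexity classes that we establish.

\begin{table}[h]
\centering
\caption{The constraint problem, by type of objectives}\label{tab:classes}
\begin{tabular}{|l|l|}
\hline
P-complete & Explicit Muller, B\"uchi\\ \hline
NP-complete & co-B\"uchi, Parity, Muller, Rabin, Streett\\ \hline
PSPACE-complete & Reachability, Safety\\ \hline
\end{tabular}
\end{table}

\section{Characterization}\label{sec:charac}

In this section the payoff is prefix-independent.

\paragraph{The iteration}
We collect the vertices whose owner has to win any equilibrium play that passes
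through them.

\begin{defi}\label{def:N}
A play \emph{respects} a set $W\subseteq V$ if it is won by the owner of each
vertex of $W$ that it visits. Let $N(W)$ be the set of vertices $v$ having a
successor $u$ such that the owner of $v$ wins every play from $u$ that respects
$W$. We call such a $u$ a \emph{witness} for $v$. Put $W_0=\emptyset$,
$W_{k+1}=N(W_k)$ and $W^*=\bigcup_k W_k$.
\end{defi}

A larger set is respected by fewer plays, so $N$ is monotone. Hence the sets
$W_k$ increase, $N(W^*)=W^*$, and $W^*$ is contained in every $W$ with
$N(W)\subseteq W$. A vertex of $W_k\setminus W_{k-1}$ is said to have
\emph{rank} $k$. Note that the suffixes of a play respecting $W$ also respect
$W$.

\begin{example}
Consider the running example of~\cite{BBGR18}. Its edges are $v_0\to v_1,v_4$;
$v_1\to v_2$; $v_2\to v_1,v_3$; $v_4\to v_5,v_6$; and self-loops on
$v_3,v_5,v_6$. Player~2 owns $v_0,v_3,v_4$, and player~1 owns the rest. The
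B\"uchi sets are $F_1=\{v_1\}$ and $F_2=\{v_3,v_5\}$. Then $W_1=\{v_3,v_4\}$.
The play $v_4v_6^\omega$ does not respect $W_1$, so $v_4$ becomes a witness for
$v_0$, and $W_2=W^*=\{v_0,v_3,v_4\}$. The plays from $v_0$ that respect $W^*$
are those won by player~2.
\end{example}

\begin{lemma}[Number of rounds]\label{lem:depth}
If no play visits more than $D$ distinct vertices, then $W^*=W_D$.
\end{lemma}

\begin{proof}
Whether $v\in N(W)$ depends only on the vertices of $W$ that are reachable from
$v$. A vertex of rank $k+1\ge2$ is in $N(W_k)$ but not in $N(W_{k-1})$, so it
can reach a vertex of rank $k$. Hence from any vertex of rank $k$, some play
passes through vertices of ranks $k,k-1,\dots,1$. These are distinct, so
$k\le D$.
\end{proof}

\begin{lemma}\label{lem:exists}
From every vertex there is a play that respects $W^*$.
\end{lemma}

\begin{proof}
For $v$ of rank $k+1$, let $\tau(v)$ be a witness for $v\in N(W_k)$. For
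$v\notin W^*$, let $\tau(v)$ be any successor. We show by induction on $k$ that
all plays following $\tau$ respect $W_k$. This is clear for $k=0$. If it holds
for $k$ and such a play visits a vertex $v$ of rank $k+1$, then its suffix from
$\tau(v)$ respects $W_k$, and so is won by the owner of $v$.
\end{proof}

\paragraph{Outcomes of weak SPEs}
The set $W^*$ is the only obstacle to being an equilibrium outcome.

\begin{thm}[Characterization, cf.~\cite{BG20,Bri26}]\label{thm:charac}
A play $\rho$ from $v_0$ is the outcome of a weak SPE if and only if it respects
$W^*$.
\end{thm}

\begin{proof}
Let $\sigma$ be a weak SPE. We show by induction on $k$ that all its subgame
outcomes respect $W_k$, which is clear for $k=0$. Suppose that the subgame
outcome at $g$ visits $v\in W_{k+1}\cap V_i$. Then $\sigma[g]=\sigma[h]$ for a
history $h$ ending in $v$. Let $u$ be a witness for $v\in N(W_k)$. The subgame
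outcome at $hu$ respects $W_k$, so $i$ wins it. By~\eqref{eq:oneshot}, $i$ wins
$\sigma[h]=\sigma[g]$, as required.

Conversely, let $\rho$ respect $W^*$. For each player $i$ and vertex $u$, use
Lemma~\ref{lem:exists} to choose a play $\pi_{i,u}$ from $u$ that respects
$W^*$, taking one lost by $i$ whenever possible. Define $\sigma$ as follows. The
players follow a current play, initially $\rho$. Whenever a player $i$ departs
from it by moving to $u$, the current play becomes $\pi_{i,u}$. The outcome is
$\rho$, and every subgame outcome is a suffix of $\rho$ or of some $\pi_{i,u}$,
so it respects $W^*$. To check~\eqref{eq:oneshot}, let $h$ end in $v\in V_i$ and
suppose that $i$ loses $\sigma[h]$. Then $v\notin W^*=N(W^*)$, so $i$ loses
$\pi_{i,u}$ for every successor $u$ of $v$. Hence he loses $\sigma[hu]$, whether
or not the move to $u$ is a departure.
\end{proof}

\section{Complexity of the constraint problem}\label{sec:complexity}

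All our algorithms ask a single kind of question. The \emph{query} $(W,u,x,y)$
is \emph{positive} if some play from $u$ respects $W$ and has its payoff between
$x$ and $y$. For prefix-independent objectives, Theorem~\ref{thm:charac} says
that the constraint problem is the query $(W^*,v_0,x,y)$. Moreover, let $y^i$ be
the vector whose only zero is at position $i$. For $v\in V_i$,
\begin{equation}\label{eq:query}
v\notin N(W)\iff(W,u,0,y^i)\text{ is positive for every successor $u$ of $v$.}
\end{equation}

A \emph{loop} is a set of vertices inducing a strongly connected subgraph with
at least one edge. The loops are exactly the sets $\Inf(\rho)$, so for the
classical prefix-independent objectives each loop has a payoff. Given a query, a
play with payoff $p$ respects $W$ if and only if it avoids
\[
X_p=\bigcup_{i\,:\,p_i=0}(W\cap V_i).
\]
So the query is positive if and only if it has a \emph{solution}, that is, a
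loop $S$ whose payoff $p$ satisfies
\[
x\le p\le y,\qquad S\text{ avoids }X_p,\qquad
\text{some simple path from $u$ to $S$ avoids }X_p.
\]
Whether a given set is a solution can be tested in polynomial time.

\paragraph{Complexity classes of the constraint problem}
We begin with the intractable cases.

\begin{thm}\label{thm:classes}
The constraint problem is NP-complete for co-B\"uchi, Parity, Muller, Rabin and
Streett objectives, and PSPACE-complete for Reachability and Safety objectives.
\end{thm}

\begin{proof}[Proof of NP-membership]
Guess a set $W$, a solution of $(W,v_0,x,y)$, and a solution of $(W,u,0,y^i)$
for each $i$ and each edge $(v,u)$ with $v\in V_i\setminus W$. On a positive
instance, this succeeds with $W=W^*$. Conversely, if it succeeds, then
$N(W)\subseteq W$ by~\eqref{eq:query}. Hence $W^*\subseteq W$, and
$(W^*,v_0,x,y)$ is positive.
\end{proof}

\begin{proof}[Proof of PSPACE-membership]
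We use the standard \emph{extended game}. Its vertices are the pairs
$(v,I)\in V\times2^\Pi$, where $(v,I)$ has the same owner as $v$. Each
$(v,u)\in E$ gives edges $(v,I)\to(u,I\cup\{i\mid u\in F_i\})$, and the initial
vertex is $s_0=(v_0,\{i\mid v_0\in F_i\})$. Player $i$ has a B\"uchi objective,
whose set consists of the pairs with $i\in I$ for Reachability, and of those
with $i\notin I$ for Safety. Forgetting $I$ is a bijection between the histories
of the two games that preserves owners and the payoffs of plays. So the two
instances have the same answer.

Since $I$ only grows, a play of the extended game visits at most $D=(n+1)|V|$
distinct vertices. By Lemma~\ref{lem:depth}, we have to answer the query
$(W_D,s_0,x,y)$ in that game.

We answer any query about $W_k$ recursively, without building the extended game.
Enumerate the pairs formed by a loop and a simple path to it from the starting
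vertex of the query. The loop and the path have at most $D$ vertices each. To
test whether they provide a solution, we only need to know which of their
vertices are in $W_k$. If $k=0$, none is. Otherwise~\eqref{eq:query} reduces
this to queries about $W_{k-1}$. The recursion has $D+1$ levels, and each level
uses polynomial space.
\end{proof}

\begin{proof}[Proof of NP-hardness]
Let $C_1\wedge\dots\wedge C_r$ be a conjunction of nonempty clauses. The players
are Eve and the literals. Eve owns vertices $c_1,\dots,c_r$ and a sink $\bot$
with a self-loop. For each $\ell\in C_j$, player $\ell$ owns a vertex
$(j,\ell)$, and there are edges $c_j\to(j,\ell)\to c_{j+1}$ and
$(j,\ell)\to\bot$, where $c_{r+1}=c_1=v_0$. Eve's co-B\"uchi set is $\{\bot\}$,
and that of $\ell$ consists of all vertices $(j,\neg\ell)$. The constraint is
that Eve wins.

Given a satisfying assignment, let Eve always choose a true literal, let true
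literals move on to the next clause, and let false literals move to $\bot$. For
every history $h$ not ending in $\bot$, the owner of its last vertex wins
$\sigma[h]$. So~\eqref{eq:oneshot} holds, and Eve wins the outcome.

Conversely, suppose that the outcome of a weak SPE avoids $\bot$. If it visits
$(j,\ell)$, then $\ell$ could win by moving to $\bot$, so he wins the outcome
by~\eqref{eq:oneshot}. Thus no literal is seen infinitely often together with
its negation. As each clause has a literal seen infinitely often, the formula is
satisfiable.

Finally, a co-B\"uchi objective with set $F$ is the Streett objective
$(F,\emptyset)$ and the Rabin objective $(V,F)$. With color $3$ on $F$ and color
$2$ elsewhere, it is a Parity objective, and the Muller objective $\{\{2\}\}$.
\end{proof}

The remaining lower bounds use \emph{two-sink games}. Such a game has two
vertices $\top$ and $\bot$ whose only outgoing edges are self-loops, and no
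other cycle, so every play ends in $\top$ or in $\bot$. In addition, each
history $h$ that has not reached a sink carries one of two labels. With $i$ the
owner of its last vertex, we require that
\begin{itemize}
\item if the label is $\vee$, then $\Gain_i$ is constant on the plays extending
$h$;
\item if the label is $\wedge$, then $i$ wins a play extending $h$ exactly when
it ends in $\bot$.
\end{itemize}
We read the tree of histories as a monotone formula. A history ending in $\top$
is \emph{true}, and one ending in $\bot$ is \emph{false}. Any other history $h$
is the disjunction or the conjunction of its children $hu$, according to its
label.

\begin{lemma}\label{lem:sinks}
A two-sink game has a weak SPE whose outcome ends in $\top$ if and only if the
history $v_0$ is true.
\end{lemma}

\begin{proof}
Let $\sigma$ always move to a child with the same truth value. Then $\sigma[h]$
ends in $\top$ exactly when $h$ is true. Inequality~\eqref{eq:oneshot} is
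trivial at sinks and at $\vee$-histories. At a false $\wedge$-history the owner
already wins, and at a true one all children are true. So $\sigma$ is a weak
SPE.

Conversely, let $\sigma$ be any weak SPE. We show, from the sinks backwards,
that $\sigma[h]$ ends in $\bot$ whenever $h$ is false. If $h$ is labeled $\vee$,
all its children are false. If it is labeled $\wedge$, some child $hu$ is false,
so the owner wins $\sigma[hu]$. By~\eqref{eq:oneshot} he wins $\sigma[h]$, which
therefore ends in $\bot$.
\end{proof}

\begin{proof}[Proof of PSPACE-hardness]
Let $\psi=Q_1z_1\cdots Q_mz_m\,(C_1\wedge\dots\wedge C_r)$ be a quantified
Boolean formula, with clauses viewed as sets of literals. The vertices are
$q_1=v_0,\dots,q_m$, the $2m$ literals, $c_1,\dots,c_r$, and the sinks
$\top,\bot$. With $q_{m+1}=c_1$ and $c_{r+1}=\top$, the edges outside the sinks
are
\[
q_j\to z_j\to q_{j+1},\qquad q_j\to\neg z_j\to q_{j+1},\qquad
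c_j\to c_{j+1},\qquad c_j\to\bot .
\]
Player $j\in\{1,\dots,r\}$ owns $c_j$, Adam owns the $q_j$ with $Q_j=\forall$,
and Eve owns the rest. Let $t=\bot$ for Reachability and $t=\top$ for Safety,
and put
\[
F_{\mathrm{Eve}}=\emptyset,\qquad F_{\mathrm{Adam}}=\{t\},\qquad
F_j=C_j\cup\{t\}.
\]
In both cases this is a two-sink game. Eve's histories are labeled $\vee$ and
Adam's $\wedge$. A history ending in $c_j$ is labeled $\vee$ if it has visited a
literal of $C_j$, and $\wedge$ otherwise. Since its child ending in $\bot$ is
false, it is true exactly when it has visited a literal of $C_j$ and its other
child is true. So a history ending in $c_1$ is true exactly when its literals
satisfy every clause, and $v_0$ is true exactly when $\psi$ is. By
Lemma~\ref{lem:sinks}, $\psi$ is true if and only if Adam loses in some weak
SPE.
\end{proof}

\paragraph{Fixed parameter tractability, Explicit Muller and B\"uchi objectives}
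We turn to deterministic time bounds. Below, $\mathit{poly}$ is a polynomial in
the input size whose degree is an absolute constant.

\begin{thm}\label{thm:P}
The constraint problem is P-complete for Explicit Muller objectives and for
B\"uchi objectives.
\end{thm}

\begin{thm}\label{thm:FPT}
The constraint problem can be solved in time $K\cdot\mathit{poly}$, where
\begin{itemize}
\item $K=2^{O(n)}$ for Reachability, Safety, B\"uchi, co-B\"uchi and Parity
objectives;
\item $K=\prod_{i\in\Pi}(k_i+1)$ for Rabin and Streett objectives;
\item $K=\prod_{i\in\Pi}(d_i|\mathcal F_i|+1)$ for Muller objectives.
\end{itemize}
Hence it is fixed parameter tractable in the parameters that appear in $K$. For
every type of objectives, it is polynomial when $n$ is fixed.
\end{thm}

By Lemma~\ref{lem:depth} and~\eqref{eq:query}, a prefix-independent instance is
decided by at most $|V||E|+1$ queries. We answer them with the following
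routine.

\begin{lemma}[Emerson and Lei~\cite{EL87}]\label{lem:streett}
Given a Streett condition, one can list in polynomial time some loops satisfying
it, such that every loop satisfying it is contained in a listed one.
\end{lemma}

\begin{proof}
Repeatedly delete a vertex $v$ such that, in the current graph, either $v$ is on
no cycle, or for some pair $(A,B)$ we have $v\in A$ and the strongly connected
component of $v$ avoids $B$. A loop that satisfies the condition lies in one
component as long as it is intact, so it never loses a vertex. When no deletion
applies, the remaining components are loops that satisfy the condition. List
them.
\end{proof}

A \emph{cover} for a set of players is a list of Streett conditions, called
\emph{cells}, each marked with one gain for each of these players. Every loop
must satisfy some cell, and must have the marked gains of any cell that it
satisfies.

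\begin{lemma}\label{lem:covers}
For prefix-independent objectives of the following types, a cover for $\Pi$ with
at most $K$ cells, each of polynomial size, can be listed in time
$K\cdot\mathit{poly}$. Here $K=2^n$ for co-B\"uchi and Parity, $K$ is as in
Theorem~\ref{thm:FPT} for Rabin, Streett and Muller, and
$K=|V|\sum_i|\mathcal F_i|+1$ for Explicit Muller.
\end{lemma}

\begin{proof}
Covers for the individual players give a cover for $\Pi$: take all conjunctions
of one cell per player. So, except in the last case, we treat a single player
$i$. We write $S$ for a loop.

\emph{Co-B\"uchi.} The two cells are ``$S$ avoids $F_i$'' and ``$S$ meets
$F_i$''.

\emph{Parity.} The largest color of $S$ is even if and only if $S$ satisfies the
pairs $(\Omega_i^{-1}(c),\{v\mid\Omega_i(v)>c\})$ for all odd
$c\in\Omega_i(V)$. It is odd if and only if $S$ satisfies these pairs for all
even $c\in\Omega_i(V)$. This gives two cells.

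\emph{Rabin and Streett.} One cell is the given Streett condition. Each of its
$k_i$ pairs $(A,B)$ gives one more cell, ``$S$ meets $A$ and avoids $B$''.

\emph{Muller.} Build a decision tree that asks, one color after another, whether
the color occurs in $S$. Stop when all colors have been asked, or when no member
of $\mathcal F_i$ agrees with the answers so far. The answers leading to a leaf
form a Streett condition, and they determine whether $i$ wins. Each inner node
is a proper prefix of the characteristic vector of a member of $\mathcal F_i$.
So this binary tree has at most $d_i|\mathcal F_i|$ inner nodes, and at most
$d_i|\mathcal F_i|+1$ leaves.

\emph{Explicit Muller.} Build the same tree just once, for the list
$\bigcup_i\mathcal F_i$, with each vertex as its own color. A leaf either
identifies $S$ or shows that all players lose.
\end{proof}

\begin{lemma}\label{lem:answer}
A query $(W,u,x,y)$ can be answered in time $K\cdot\mathit{poly}$ in the cases
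of Lemma~\ref{lem:covers}, and in polynomial time for B\"uchi objectives.
\end{lemma}

\begin{proof}
We list loops with Lemma~\ref{lem:streett} and test whether one of them is a
solution. Suppose that some solution $S$ exists, with payoff $p$. It suffices to
find a listed loop $S'\supseteq S$ whose payoff $p'$ satisfies $p\le p'\le y$
and which avoids $X_{p'}$. Indeed $X_{p'}\subseteq X_p$, so the path to $S$ then
shows that $S'$ is a solution.

Given a cover, apply Lemma~\ref{lem:streett} to each cell, in conjunction with
``avoid $X_q$'', where $q$ is the payoff marked on the cell. The loop $S$
satisfies one of these conditions, with $q=p$. A loop $S'\supseteq S$ listed for
that condition has payoff $p$ and avoids $X_p$.

For B\"uchi objectives, apply Lemma~\ref{lem:streett} once, to the pairs
$(F_i,\emptyset)$ for $y_i=0$ and $(W\cap V_i,F_i)$ for $i\in\Pi$. They say
exactly that a loop has a payoff $q\le y$ and avoids $X_q$. So $S$ lies in a
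listed loop $S'$ with these properties, and $p\le p'$ because a larger loop
meets more of the sets $F_i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:P} and~\ref{thm:FPT}]
Lemma~\ref{lem:answer} gives all the upper bounds for prefix-independent
objectives. For Reachability and Safety, run the polynomial B\"uchi algorithm on
the extended game, which has $2^n|V|$ vertices.

For P-hardness, take a monotone circuit with constant inputs, and merge these
into sinks $\top$ and $\bot$. Draw edges from each gate to its arguments, and
start at the output gate. Adam owns the $\wedge$-gates, and Eve owns the other
vertices. Eve never wins, and Adam wins when the play ends in $\bot$. These are
the Explicit Muller objectives $\emptyset$ and $\{\{\bot\}\}$, and also the
B\"uchi objectives $\emptyset$ and $\{\bot\}$. This two-sink game is computable
in logarithmic space, and its formula is the unfolded circuit. By
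Lemma~\ref{lem:sinks}, the circuit is true if and only if Adam loses in some
weak SPE. The monotone circuit value problem is P-complete~\cite{Gol77}, which
ends the proof.
\end{proof}

\section{Conclusion and future work}\label{sec:conc}

Every upper bound above comes from the operator $N$. We guess a set closed under
it for NP, evaluate it recursively for PSPACE, and iterate it with a Streett
routine for the deterministic time bounds. The proof of Lemma~\ref{lem:depth}
uses only that $N$ is monotone and that its value at a vertex depends on the
reachable part of the graph. It would be interesting to see whether the same
argument shortens the PSPACE bound for quantitative reachability
games~\cite{BBGRB20}, where a vertex carries a number that may change many
times.

\end{document}
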